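\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fl}{{\mathfrak{l}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\GO}{{\operatorname{GO}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\let\la=\lambda
\let\sg=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
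\numberwithin{equation}{section}

\begin{document}

\title[Word values in large rank]{Unipotent classes and word values\\
 in algebraic groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be any non-trivial word. We show that in simple algebraic groups of
large rank, in all but finitely many characteristics, every unipotent element is
a value of $w$. This was known only for words outside the second derived
subgroup of the free group. In orthogonal and symplectic groups of large rank
the values of $w$ cover a Zariski open neighbourhood of the identity. In complex
symplectic groups of large rank they include every element, of any Jordan type,
whose eigenvalues avoid a finite set that depends only on $w$ and does not
contain~$1$.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec:intro}

By a theorem of Borel \cite{Bo}, a non-trivial element $w$ of the free group $F$
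of rank $r$ induces a dominant map $w:G^r\to G$ on every simple algebraic group
$G$. So the generic conjugacy class consists of values of $w$, but nothing
follows for any given class. Kanel-Belov, Kunyavski\u\i{} and Plotkin
\cite[Question~2]{KKP} asked whether $w$ is surjective when $G$ is of adjoint
type and $w$ is not a proper power; see also \cite[\S2]{GKP2}.

Special classes behave differently already for products and commutators.
Guralnick and Malle \cite{GM} determined the pairs of classes whose product or
commutator meets only finitely many classes, and their examples are built from
root elements and other classes of small dimension. They also point out that two
elements of $\SL_n$ or $\Sp_n$ whose commutator is a transvection lie in a common
Borel subgroup.

For general words, the following is known. Gordeev, Kunyavski\u\i{} and Plotkin
showed that all regular semisimple elements are values of $w$, except possibly in
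types $A_l$ ($l>1$), $D_{2l+1}$ and $E_6$ (see \cite{GKP1}). Bandman and Zarhin
\cite{BZ} showed that in characteristic~$0$ all unipotent elements are values of
$w$, provided that $w$ does not lie in the second derived subgroup $F''$. Their
argument takes place in a metabelian group, and so says nothing about words in
$F''$. The existence of unipotent values for such words is singled out in
\cite{GKP1} as the problem of unipotent elements. Our first result solves it in
large rank, for all words and all unipotent classes.

\begin{thm}   \label{thm:unip}
 For every word $w\ne1$ there are positive integers $n_0$ and $m$ with the
 following property. Let $G$ be a simple algebraic group of rank at least $n_0$
 over an algebraically closed field of characteristic $p$, where $p=0$ or
 $p\nmid m$. Then every unipotent element of $G$ is a value of $w$.
\end{thm}

Note that the bound on the rank does not depend on $p$, and that proper powers
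are allowed. For symplectic groups we obtain much more.

\begin{thm}   \label{thm:sp}
 For every word $w\ne1$ there are an integer $n_1$ and a finite set
 $S\subset\CC^\times\setminus\{1\}$ such that, for all even $n\ge n_1$, every
 element of $\Sp_n(\CC)$ with no eigenvalue in $S$ is a value of $w$.
\end{thm}

The step from the first theorem to the second is a local form of surjectivity.
The \emph{support} of $g\in\GL_n(k)$ is $\nu(g):=\min_{\la\in k}\rk(g-\la)$.

\begin{thm}   \label{thm:local}
 For every word $w\ne1$ there are positive integers $n_0$, $m$ and $d$ with the
 following property. Let $k$ be algebraically closed of characteristic $p$,
 where $p=0$ or $p\nmid m$, and let $n\ge n_0$.
 \begin{enumerate}[\rm(a)]
  \item If $G=\Sp_n(k)$ or $\SO_n(k)$, then some Zariski open neighbourhood of
   $1$ in $G$ consists of values of $w$.
  \item If $G=\SL_n(k)$, then there is a Zariski open neighbourhood $U$ of $1$
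   such that every $g\in U$ with $\nu(g)>16d$ is a value of $w$.
 \end{enumerate}
\end{thm}

The restriction on $p$ in Theorem~\ref{thm:unip} cannot be dropped, and $S$
cannot in general be taken to be empty, see Example~\ref{exmp:power}. We do not
settle the question from \cite{KKP}. In particular, we do not determine the
smallest possible set $S$ for words which are not powers, and we do not know
whether the condition on the support in Theorem~\ref{thm:local}(b) is needed.
\medskip

The proofs start from a crystallographic quotient of $F$ in which $w$ vanishes
but one of its Fox derivatives does not. Classes of small support are then
reached by solving a linear equation in a wreath product. For all other unipotent
classes a single solution suffices. We find a smooth point of the word map whose
value is unipotent of support bounded independently of $n$, and the class of
this value lies in the closure of all of them. Two ingredients come from earlier
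work. Linearizing $w$ along an abelian normal subgroup is the Magnus embedding,
as used in \cite{BZ}. Solving the resulting equation in a twisted product of
abelian groups is a variant of Got\^o's method, as developed by Elkasapy and Thom
\cite{ET}.

Section~\ref{sec:fox} constructs the crystallographic group and the modules that
we need. Classes of small support are treated in Section~\ref{sec:small}. In
Section~\ref{sec:smooth} we produce the smooth point and deduce
Theorem~\ref{thm:unip}. Theorem~\ref{thm:local} is proved in
Section~\ref{sec:local}, and Theorem~\ref{thm:sp} in Section~\ref{sec:sp}.

\section{Fox derivatives and crystallographic groups}   \label{sec:fox}

Let $x_1,\ldots,x_r$ be free generators of $F$, and fix $1\ne w\in F$.
Substituting commutators in new variables for the $x_i$ gives a non-trivial word
all of whose values are values of $w$. So we assume from now on that $w\in F'$.

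We recall some facts from \cite{Fox}. The Fox derivatives
$\partial_i:F\to\ZZ F$ are defined by $\partial_ix_j=\delta_{ij}$ and
$\partial_i(uv)=\partial_iu+u\,\partial_iv$. They satisfy
\begin{equation}   \label{eq:fund}
 w-1=\sum_i(\partial_iw)(x_i-1).
\end{equation}
If $M$ is a normal subgroup of $F$, then $v\in F$ lies in $M'$ if and only if all
$\partial_iv$ vanish in $\ZZ[F/M]$; we refer to this as Magnus' criterion.
Finally, let $h=(h_1,\ldots,h_r)$ be a tuple of elements of some group which
normalize an abelian subgroup $A$, so that $A$ is a $\ZZ F$-module. Then
\begin{equation}   \label{eq:lin}
 w(a_1h_1,\ldots,a_rh_r)=\Big(\sum_i(\partial_iw)\cdot a_i\Big)\,w(h)
 \qquad\text{for }a_i\in A.
\end{equation}

Let $M$ be the term of the derived series of $F$ for which
$w\in M'\setminus M''$. By Magnus' criterion we may number the generators so
that
$$D:=\partial_1w$$
has non-zero image in $\ZZ[F/M']$.

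\begin{lem}   \label{lem:cryst}
 There is a normal subgroup $N$ of $F$ of odd index $d$ with $w\in N'$ such that,
 with $\Gamma:=F/N'$ and $\Lambda:=N/N'$, the right ideal $D\,\ZZ\Gamma$ contains
 a non-zero element $\delta$ of $\ZZ\Lambda$.
\end{lem}

\begin{proof}
The free solvable group $F/M$ is residually a finite $3$-group, by Gruenberg
\cite{Gr}. If $v\notin M'$, then some $\partial_iv$ is non-zero in $\ZZ[F/M]$,
hence in $\ZZ[F/N]$ for some normal subgroup $N\ge M$ of $3$-power index, and
then $v\notin N'$. Intersecting finitely many such subgroups, we find $N\ge M$ of
$3$-power index such that elements of the support of $D$ which are distinct
modulo $M'$ remain distinct modulo $N'$. Then $D\ne0$ in $\ZZ\Gamma$, and
$w\in M'\le N'$.

The group $\Lambda$ is free abelian of finite rank, and $\Gamma$ is torsion-free.
Indeed, suppose that $v$ has finite order modulo $N'$, and let
$X=\langle v,N\rangle$. Since $X/X'$ is torsion-free and $X/N$ is cyclic, we
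have $v\in X'\le N$, and hence $v\in N'$.

By a theorem of Farkas and Snider \cite{FS}, the rational group algebra of a
torsion-free polycyclic-by-finite group has no zero divisors. So left
multiplication by $D$ is an injective endomorphism of $\ZZ\Gamma$, viewed as a
free right $\ZZ\Lambda$-module of rank $d$. Its determinant $\delta$ is non-zero
and annihilates the cokernel.
\end{proof}

We keep this notation. Thus $w$ acts trivially on every $\Gamma$-module, and $D$
acts surjectively whenever $\delta$ does.

\begin{lem}   \label{lem:wreath}
 There are positive integers $b$ and $\Delta$ with the following property. For
 every group $X$ and every $\sg\in X$ there is a homomorphism
 $\rho:\Gamma\to\langle\sg\rangle\wr\fS_b$ such that the following holds. If
 $A\le X$ is an abelian subgroup inverted by $\sg$, in which every element is a
 $\Delta$-th power, then every element of $A^b\le X\wr\fS_b$ has the form
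 $$w(a\rho(x_1),\rho(x_2),\ldots,\rho(x_r))\qquad\text{with }a\in A^b.$$
\end{lem}

\begin{proof}
Choose an epimorphism $\ell:\Lambda\to\ZZ$ which is injective on the support of
each of the finitely many $\Gamma$-conjugates of $\delta$. These conjugates then
have non-zero images in $\ZZ[t^{\pm1}]$. Let $s$ be a power of $2$ such that the
irreducible polynomial $t^s+1$ divides none of these images.

The subgroup $\Gamma_0=\ell^{-1}(s\ZZ)$ has index $b:=ds$ in $\Gamma$. Inducing
the homomorphism $\Gamma_0\to\langle\sg\rangle$,
$\gamma\mapsto\sg^{\ell(\gamma)/s}$, gives
$\rho:\Gamma\to\langle\sg\rangle\wr\fS_b$. Since $\sg$ inverts $A$, the
$\Gamma$-module $A^b$ is isomorphic to $A\otimes_\ZZ L$, where
$$L=\ZZ\Gamma\otimes_{\ZZ\Lambda}\ZZ[t]/(t^s+1).$$
As a $\Lambda$-module, $L$ is a sum of $d$ conjugates of the domain
$\ZZ[t]/(t^s+1)$, and $\delta$ acts on each as multiplication by a non-zero
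element. So $\Delta:=|\det(\delta|_L)|$ is non-zero, and
$\Delta L\subseteq\delta L$. Hence $\delta$, and thus $D$, is surjective on
$A^b$. As $\rho(w)=1$, the claim follows from \eqref{eq:lin}.
\end{proof}

Set $m:=2\Delta$. From now on $k$ is an algebraically closed field whose
characteristic is $0$ or does not divide $m$. A prime dividing all coefficients
of $\delta$ would divide $\Delta$, so $\delta\ne0$ in $k\Lambda$.

\begin{lem}   \label{lem:modules}
 For every $t\ge1$ there are $k\Gamma$-modules $W_1,\ldots,W_t$ of dimension $d$
 such that $D$ acts bijectively on
 $$W_i,\qquad W_i\otimes W_j\ \ (\text{all }i,j),\qquad
   W_i\otimes W_j^*\ \ (i\ne j),$$
 and on the duals of these modules.
\end{lem}

\begin{proof}
View $\delta$ as a non-zero regular function on the torus
$T=\Hom(\Lambda,k^\times)$. For $(\psi_1,\ldots,\psi_t)\in T^t$ let $W_i$ be
induced from $\psi_i$. On the modules in the statement $\Lambda$ acts
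diagonally, with characters
$$\psi_i^\gamma,\qquad \psi_i^\gamma\psi_j^{\gamma'},\qquad
  \psi_i^\gamma(\psi_j^{\gamma'})^{-1}\ \ (i\ne j)$$
and their inverses, where $\gamma,\gamma'\in\Gamma/\Lambda$. Each of these
expressions defines a surjective homomorphism $T^t\to T$. This is clear except
for $\psi_i^\gamma\psi_i^{\gamma'}$. In that case it holds because elements of
$\Gamma/\Lambda$ have odd order, and so have no eigenvalue $-1$ on
$\Lambda\otimes\QQ$. Thus for a general point of $T^t$ the function $\delta$
vanishes at none of these characters.
\end{proof}

\section{Classes of small support}   \label{sec:small}

In this section and the next two, $G$ is one of $\SL(V)$, $\Sp(V)$ or $\SO(V)$,
with $\dim V=n$. Since $w\in F'$, multiplying the arguments by scalars does not
change a value of $w$. So $w$ has the same values on $\GL(V)$ as on $\SL(V)$.
The set of values is invariant under all automorphisms of $G$, so in the
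orthogonal case under conjugation by $\GO(V)$. The following lemma takes care of
the spin groups.

\begin{lem}   \label{lem:spin}
 Let $G=\SO(V)$, let $W\oplus W^*$ be a hyperbolic subspace of $V$, and let
 $h_1,\ldots,h_r$ be elements of the corresponding subgroup $\GL(W)\le G$ with
 $w(h_1,\ldots,h_r)=1$. Let $Q\le G$ be a closed connected unipotent subgroup
 normalized by the $h_i$, and let $a_i\in Q$. Then the value of $w$ at any lifts
 of the $a_ih_i$ to $\Spin(V)$ is unipotent.
\end{lem}

\begin{proof}
The groups $\SL(W)$ and $Q$ lift isomorphically to $\Spin(V)$. The preimage of
$\GL(W)$ is the product of its centre with the lift of $\SL(W)$. So the value of
$w$ at lifts of the $h_i$ lies in the lift of $\SL(W)$, and is therefore trivial.
Hence the value at lifts of the $a_ih_i$ lies in the lift of $Q$.
\end{proof}

\begin{prop}   \label{prop:small}
 Let $g\in G$ with $\rk(g-1)\le n/4b$, and assume that $-1$ is not an eigenvalue
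 of $g$. If $G=\SL(V)$, assume moreover that $g$ is conjugate to $g^{-1}$. Then
 $g$ is a value of $w$. If $G=\SO(V)$ and $g$ is unipotent, then the unipotent
 lift of $g$ is a value of $w$ on $\Spin(V)$.
\end{prop}

\begin{proof}
There is a $g$-invariant decomposition $V=E\oplus E'$, orthogonal if $V$ carries
a form, such that $g$ is trivial on $E'$ and $\dim E\le2\rk(g-1)$. Let $X$ be
$\GL(E)$, $\Sp(E)$ or $\GO(E)$ respectively, and regard $g$ as an element of $X$.
Some $\sg\in X$ inverts $g$. In the linear case this follows from our assumption.
In the other cases it holds because an isometry is similar to its inverse, and
similar isometries are conjugate in $X$ (see \cite[Ch.~IV]{SS}).

Conjugation by $\sg$ induces an automorphism $a\mapsto\bar a$ of the commutative
algebra $k[g]\subseteq\End(E)$. If there is a form, this is the adjoint map. Let
$A$ be the identity component of $\{a\in k[g]\mid a\bar a=1\}$. This is a
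connected commutative algebraic subgroup of $X$ inverted by $\sg$. Since
$\Delta\ne0$ in $k$, all of its elements are $\Delta$-th powers. The element
$y=(g-1)(g+1)^{-1}$ satisfies $\bar y=-y$, and the irreducible curve
$t\mapsto(1+ty)(1-ty)^{-1}$ passes through $1$ and $g$. So $g\in A$.

As $2b\dim E\le n$, we can write $V=E^b\oplus E^b\oplus E''$, orthogonally if
there is a form. Let $x_1,\ldots,x_r$ act on the first summand by a tuple from
Lemma~\ref{lem:wreath} with value $(g,1,\ldots,1)$, on the second through $\rho$,
and trivially on $E''$. Then $w$ takes the value $g$. In the orthogonal case all
entries of this tuple have determinant $1$, because $A$ is connected and $\rho$
occurs twice.

If $g$ is unipotent, then so is $A$. In the orthogonal case $\rho\oplus\rho$
stabilizes two complementary totally singular subspaces of
$E^b\oplus E^b=E^b\otimes k^2$. So the last assertion follows from
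Lemma~\ref{lem:spin}, with $Q=A^b$.
\end{proof}

\section{A smooth point over a unipotent class}   \label{sec:smooth}

Let $\hat G=\GL(V)$ if $G=\SL(V)$, and $\hat G=G$ otherwise. Let $\fg$ be the Lie
algebra of $\hat G$. The trace form on $\fg$ is non-degenerate and invariant. A
tuple $h\in\hat G^r$ makes $\fg$ into an $F$-module. By \eqref{eq:lin}, applied
over the dual numbers, the differential of $w:\hat G^r\to G$ at $h$, translated
to the identity, has image
$$I(h)=\sum_i(\partial_iw)\,\fg.$$
We call $h$ a \emph{smooth point} if this differential is surjective. Let
$\Omega\subseteq G$ be the set of values of $w$ at smooth points. Since smooth
morphisms are open, $\Omega$ is open, and it is invariant under conjugation.
Hence $g\in\Omega$ as soon as the closure of the class of $g$ meets $\Omega$.

\begin{prop}   \label{prop:smooth}
 Let $n\ge10d$. Then there is a smooth point $h\in\hat G^r$ with $w(h)=1+e$,
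 where $e^2=0$ and $\rk e\le4d$. Moreover:
 \begin{enumerate}[\rm(a)]
  \item if $G=\SO(V)$, then the value of $w$ at a lift of $h$ to $\Spin(V)^r$ is
   unipotent;
  \item if $2d$ divides $n$, then $D$ acts bijectively on $V$ through $h$.
 \end{enumerate}
\end{prop}

\begin{proof}
Take modules $W_i$ as in Lemma~\ref{lem:modules} and write
$$V=\bigoplus_{i=1}^tW_i\oplus V_0,\qquad\text{respectively}\qquad
  V=\bigoplus_{i=1}^t(W_i\oplus W_i^*)\oplus V_0,$$
in the linear case, respectively in the other two cases. Here $V_0$ is a trivial
module and $t$ is as large as possible. In the second decomposition the spaces
$W_i\oplus W_i^*$ are hyperbolic, and orthogonal to each other and to $V_0$. We
have $t\ge5$ and $\dim V_0<2d$. We call $W_i$, $W_i^*$ and $V_0$ the
\emph{blocks}. The action of $F$ defines $h^0\in\hat G^r$ with $w(h^0)=1$.

Write $\fg=\fl\oplus\fm$, where $\fl$ consists of the block diagonal elements
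and $\fm=\fl^\perp$ of the elements whose diagonal blocks are zero. By
Lemma~\ref{lem:modules}, $D$ acts bijectively on $\fm$ through $h^0$. In
particular
\begin{equation}   \label{eq:base}
 I(h^0)^\perp\subseteq\fl.
\end{equation}

Let $H=W_1\oplus W_2$, and write $V=H\oplus V'$, respectively
$V=H\oplus V'\oplus H^*$, where $V'$ is the sum of the remaining blocks. Giving
$H,V',H^*$ the degrees $1,0,-1$ defines a grading $\fg=\bigoplus_j\fg_j$ with
$\fl\subseteq\fg_0$. Let $Q$ be the unipotent radical with Lie algebra
$\fg_1\oplus\fg_2$.

\medskip
Step 1. There is $e\in\fg_1$ with $e^2=0$ and $\rk e\le4d$ whose centralizer in
$\fl$ consists of scalars.

\noindent
Identify each $W_i$ with $k^d$ as a vector space, and let $J$ be a nilpotent
Jordan block of size $d$. We define a linear map $B:V'\to H=k^d\oplus k^d$ block
by block. On $W_3$, $W_4$ and $W_5$ it is given by
$$v\mapsto(v,v),\qquad v\mapsto(v,Jv),\qquad v\mapsto(v,J^{\mathrm T}v)$$
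respectively. On each other block of $V'$, apart from $W_3^*$ and $W_4^*$, we
choose any injective map. We extend $B$ by zero on $H$ and $H^*$. In the linear
case set $e=B$.

In the other cases set $e=B-B^*$, where $B^*$ is the adjoint. Then $e\in\fg_1$
and $e^2=-BB^*$. We still have to define $B$ on $Y^*$, where $Y=W_3\oplus W_4$.
Write $B=B_1+B_2+C$, where $B_1$, $B_2$ and $C$ are the components of $B$ on $Y$,
on $Y^*$ and on $(Y\oplus Y^*)^\perp$. Then
$$BB^*=B_2B_1^*+(B_2B_1^*)^*+CC^*.$$
Since $J-1$ is invertible, $B_1$ maps $Y$ isomorphically onto $H$, and so $B_1^*$
maps $H^*$ isomorphically onto $Y^*$. We can thus choose $B_2$ with
$B_2B_1^*=-\frac12CC^*$, and then $e^2=0$. In all cases $\rk e\le2\dim H=4d$.

Let $\xi\in\fl$ commute with $e$. Then $\xi B=B\xi$. So $\xi|_H=(\xi_1,\xi_2)$
stabilizes the graphs of $1$, $J$ and $J^{\mathrm T}$. Hence $\xi_1=\xi_2$
commutes with $J$ and $J^{\mathrm T}$. These generate the full matrix algebra, so
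$\xi|_H$ is a scalar $\la$. Now $B(\xi-\la)=0$, so $\xi$ acts as $\la$ on every
block on which $B$ is injective. In the linear case this shows that $\xi=\la$. In
the other cases $\xi$ acts as $\la$ on both $W_5$ and $W_5^*$, whence $\la=0$.
So $\xi$ vanishes on $V_0$ and on all $W_i$, and thus $\xi=0$.

\medskip
Step 2. There is $z\in Q$ such that $h=(zh_1^0,h_2^0,\ldots,h_r^0)$ satisfies
$w(h)=1+e$.

\noindent
Since $e^2=0$ we have $1+e\in Q$. The subgroup $Q_2=1+\fg_2$ is central in $Q$,
and $Q/Q_2\cong\fg_1$ and $Q_2\cong\fg_2$ as $F$-modules. Both are submodules of
$\fm$, so $D$ is bijective on both. By \eqref{eq:lin} we can first solve the
equation modulo $Q_2$, and then correct $z$ by an element of $Q_2$.

\medskip
Step 3. The point $h$ is smooth.

\noindent
We have to show that $I(h)^\perp$ consists of scalars. By invariance of the trace
form, $I(h)^\perp$ is the common kernel of the images of the $\partial_iw$ under
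the anti-automorphism $v\mapsto v^{-1}$ of $\ZZ F$, and likewise for $h^0$. The
action through $h$ preserves the subspaces $\fg_{\ge j}$, and on their successive
quotients it agrees with the action through $h^0$.

Let $0\ne\xi\in I(h)^\perp$, and let $\xi_0$ be its non-zero homogeneous
component of lowest degree. By the previous paragraph $\xi_0\in I(h^0)^\perp$. So
$\xi_0\in\fl$ by \eqref{eq:base}, and in particular $\xi_0$ has degree $0$. By
\eqref{eq:fund}, $I(h)$ contains $(w-1)\fg$, so $\xi$ commutes with $w(h)=1+e$.
As $e$ is homogeneous, $\xi_0$ commutes with $e$. By Step~1, $\xi_0$ is a
non-zero scalar. This is only possible in the linear case, and there the scalars
lie in $I(h)^\perp$. So $\xi-\xi_0$ is an element of $I(h)^\perp$ all of whose
components have positive degree. We have just seen that this forces
$\xi-\xi_0=0$.

\medskip
Finally, (a) follows from Lemma~\ref{lem:spin}. In the situation of (b) we have
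$V_0=0$, so $V$ has an $h$-invariant filtration whose quotients are among the
$W_i$ and $W_i^*$. Now apply Lemma~\ref{lem:modules}.
\end{proof}

\begin{cor}   \label{cor:large}
 Let $n\ge10d$, and let $u\in G$ be unipotent with $\nu(u)\ge4d$. Then the
 closure of $u^G$ contains the element $1+e$ of Proposition~\ref{prop:smooth}. In
 particular $u\in\Omega$. If $G=\SO(V)$, then the unipotent lift of $u$ is a
 value of $w$ on $\Spin(V)$.
\end{cor}

\begin{proof}
In characteristic different from $2$, the closure order on the unipotent classes
of $\GL(V)$, $\Sp(V)$ and $\GO(V)$ is the dominance order on Jordan types (see
\cite{He,Spa}). The sum of the $i$ largest block sizes of $u$ is equal to $n$ or
is at least $i+\min(i,\nu(u))$. For $1+e$ this sum is at most $i+\min(i,4d)$. So
the type of $u$ dominates that of $1+e$. As $n>8d$, the element $1+e$ has a
Jordan block of size $1$, so in the orthogonal case its classes under $\SO(V)$
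and $\GO(V)$ agree. This proves the first two claims.

The isogeny $\Spin(V)\to\SO(V)$ is \'etale and induces a homeomorphism of the
unipotent varieties. So the last claim follows in the same way, using
Proposition~\ref{prop:smooth}(a).
\end{proof}

We set $n_0:=64bd$.

\begin{proof}[Proof of Theorem~\ref{thm:unip}]
A simple group of rank at least $n_0$ is of classical type, and we may assume
that it is simply connected. So it is $\SL(V)$, $\Sp(V)$ or $\Spin(V)$, with
$n=\dim V\ge n_0$. Unipotent elements of support at least $4d$ on $V$ are values
of $w$ by Corollary~\ref{cor:large}. All others are values by
Proposition~\ref{prop:small}, since $4d\le n/4b$.
\end{proof}

\section{Neighbourhoods of the identity}   \label{sec:local}

We need the following rough estimate for the dimension of a class.

\begin{lem}   \label{lem:dim}
 For $g\in G$ we have $\frac12n(\nu(g)-1)\le\dim g^G\le2n\,\nu(g)$.
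\end{lem}

\begin{proof}
Let $\nu=\nu(g)$. The matrices of rank at most $\nu$ form a variety of dimension
at most $2n\nu$, which gives the upper bound. The $k[g]$-module $V$ is generated
by $n-\nu$ vectors, so $\dim C_{\GL(V)}(g)\le n(n-\nu)$ and
$\dim g^{\GL(V)}\ge n\nu$. This settles the linear case. In the other cases
$$2\dim C_G(g)=\dim C_{\GL(V)}(g)\pm c,\qquad 2\dim G=n^2\pm n,$$
with the same sign, where $c$ is the number of Jordan blocks of $g$ of odd size
with eigenvalue $\pm1$ (see \cite[Ch.~IV]{SS}). As $0\le c\le n$, we get
$2\dim g^G\ge n\nu-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Z$ be an irreducible component of $G\setminus\Omega$ containing $1$. It is
invariant under conjugation, since $G$ is connected. We claim that $\nu(g)\le16d$
for all $g\in Z$.

Suppose not. By Lemma~\ref{lem:dim}, $Z$ contains a class of dimension at least
$8dn$, and then the union of such classes is dense in $Z$. The characteristic
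polynomial defines a morphism on $Z$ which is constant on classes. So its general
fibre, and hence every non-empty fibre, has dimension at least $8dn$. The fibre
through $1$ is a finite union of unipotent classes. So $Z$ contains a unipotent
element $u$ with $\dim u^G\ge8dn$. Then $\nu(u)\ge4d$ by Lemma~\ref{lem:dim},
which contradicts Corollary~\ref{cor:large}.

Let $U$ be the complement in $G$ of those components of $G\setminus\Omega$ which
do not contain~$1$. By the claim, every $g\in U$ with $\nu(g)>16d$ lies in
$\Omega$. This proves (b).

For (a), remove from $U$ the elements with eigenvalue $-1$. Let $g\in U$ with
$\nu(g)\le16d$. The largest eigenspace of $g$ has dimension greater than $n/2$,
so it is not totally isotropic. Hence its eigenvalue is $\pm1$, and so it is $1$.
Thus $\rk(g-1)\le16d\le n/4b$, and $g$ is a value of $w$ by
Proposition~\ref{prop:small}.
\end{proof}

\section{Symplectic groups}   \label{sec:sp}

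Now let $k=\CC$. An orthogonal sum of values of $w$ is again a value. For
$\la\in\CC^\times$ and $j\ge1$ let $P_j(\la)$ be the element of
$\GL_j\le\Sp_{2j}$ given by $\la$ times a unipotent Jordan block. An element of
$\Sp_n$ without eigenvalue $-1$ is an orthogonal sum of a unipotent element and
of elements $P_j(\la)$ with $\la\ne\pm1$.

Let $f=\tr w:\SL_2^r\to\CC$. This function is not constant, by \cite{Bo}. It is
surjective, since all units in the coordinate ring of $\SL_2^r$ are constant. By
generic smoothness it has finitely many critical values. Let $S_0$ be the finite
set consisting of $-1$ and of all $\la\ne1$ for which $\la+\la^{-1}$ is a
critical value.

\begin{lem}   \label{lem:jordan}
 Let $\la\notin S_0\cup\{1\}$, and let $y\in\SL_2^r$ with $f(y)=\la+\la^{-1}$.
 For every $j\ge1$ there is a smooth point $y_j\in\Sp_{2j}^r$ whose value is
 conjugate to $P_j(\la)$, and such that the $F$-module $\CC^{2j}$ has a
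 filtration in which every quotient is the module $\CC^2$ defined by $y$.
\end{lem}

\begin{proof}
Let $c=\la+\la^{-1}$. There is a holomorphic curve $y(t)$ in $\SL_2^r$, defined
near $c$, with $y(c)=y$ and $f(y(t))=t$. Substituting for $t$ a symmetric
$j\times j$ matrix $T$ with eigenvalues near $c$ gives a tuple $y(T)$ in
$$\SL_2(\CC[T])\le\Sp(\CC^2\otimes\CC^j).$$
Its value $g(T)$ satisfies $g(T)+g(T)^{-1}=1\otimes T$, and has characteristic
polynomial $\det(z^2-zT+1)$.

Let $T_0$ be a symmetric matrix similar to a Jordan block with eigenvalue $c$,
and set $y_j=y(T_0)$. Since $\la\ne\pm1$, the element $g(T_0)$ is conjugate to
$P_j(\la)$. The $T_0$-invariant flag in $\CC^j$ gives the filtration.

The class of $P_j(\la)$ has codimension $j$ in $\Sp_{2j}$, and its tangent space
lies in the image of the differential of $w$, by \eqref{eq:fund}. The symmetric
matrices $1,T_0,\ldots,T_0^{j-1}$ are linearly independent. So the map sending
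$T$ to its characteristic polynomial has rank $j$ at $T_0$, and hence so does the
map sending $T$ to the characteristic polynomial of $g(T)$. As the characteristic
polynomial is constant on classes, $y_j$ is a smooth point.
\end{proof}

So the only difficulty comes from a unipotent summand which is too small for
Theorem~\ref{thm:unip}. The next two lemmas show that it can be absorbed by one
large Jordan block, or by many small ones.

\begin{lem}   \label{lem:onelarge}
 Let $u\in\Sp_a$ be unipotent. There are an integer $j_0$ and a finite set
 $S_1\subset\CC^\times\setminus\{1\}$ such that $u\perp P_j(\la)$ is a value of
 $w$ for all $j\ge j_0$ and all $\la\notin S_1\cup\{1\}$.
\end{lem}

\begin{proof}
Choose $j_0\ge5d$ such that $2d$ divides $a+2j_0$. Let $V$ be a symplectic space
of this dimension, and let $h$ be as in Proposition~\ref{prop:smooth}. By part
(b) of that result, $D$ is bijective on $V\otimes\CC^2$ when $F$ acts through $h$
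on $V$ and trivially on $\CC^2$. So in the complex topology there are open
neighbourhoods $\mathcal X$ of $h$ in $\Sp(V)^r$ and $\mathcal Y$ of
$(1,\ldots,1)$ in $\SL_2^r$ such that all $(h',y)\in\mathcal X\times\mathcal Y$
satisfy:
\begin{equation}   \label{eq:pair}
 h'\text{ is a smooth point, and $D$ is bijective on $V\otimes\CC^2$ through }
 (h',y).
\end{equation}
The conjugates of elements of $w(\mathcal X)$ form an open set containing $1+e$.
By Corollary~\ref{cor:large} this set contains $u\perp P_{j_0}(1)$, and hence
$u\perp P_{j_0}(\la)$ for all $\la$ near $1$. Also $f(\mathcal Y)$ is a
neighbourhood of $2$, since $f$ is holomorphic and not constant.

Consider the set of all $\la\in\CC^\times$ for which some pair
$(h',y)\in\Sp(V)^r\times\SL_2^r$ satisfies \eqref{eq:pair},
$w(h')=u\perp P_{j_0}(\la)$ and $f(y)=\la+\la^{-1}$. This set is constructible,
and we have shown that it is infinite. So its complement is finite. Let $S_1$ be
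the union of this complement with $S_0$, with $1$ removed.

Let $\la\notin S_1\cup\{1\}$, take such a pair $(h',y)$, and let $i\ge1$. With
$y_i$ as in Lemma~\ref{lem:jordan}, the tuple $h'\perp y_i$ makes the Lie algebra
of $\Sp(V\perp\CC^{2i})$ into the $F$-module
$$\mathfrak{sp}(V)\oplus\mathfrak{sp}_{2i}\oplus(V\otimes\CC^{2i}).$$
The first two summands lie in the image of the differential, because $h'$ and
$y_i$ are smooth points. The third is filtered by copies of $V\otimes\CC^2$, so
$D$ is bijective on it. Hence $h'\perp y_i$ is a smooth point. Its value is
conjugate to $u\perp P_{j_0}(\la)\perp P_i(\la)$, which lies in the closure of
the class of $u\perp P_{j_0+i}(\la)$. So the latter element is a value of $w$.
\end{proof}

\begin{lem}   \label{lem:manysmall}
 Let $u\in\Sp_a$ be unipotent and let $j\ge1$. There are an integer $l$ and a
 finite set $S_2\subset\CC^\times\setminus\{1\}$ such that
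 $u\perp P_j(\la_1)\perp\cdots\perp P_j(\la_l)$ is a value of $w$ whenever no
 $\la_i$ lies in $S_2\cup\{1\}$.
\end{lem}

\begin{proof}
Let $s=n_0$. The union of the conjugates of the neighbourhood in
Theorem~\ref{thm:local}(a) is open, consists of values of $w$, and contains all
unipotent elements. So there is a polynomial $\varphi$ in $s$ variables with
$\varphi(1,\ldots,1)\ne0$ such that
$u\perp P_j(\mu_1)\perp\cdots\perp P_j(\mu_s)$ is a value of $w$ whenever
$\varphi(\mu_1,\ldots,\mu_s)\ne0$. Let $S_2$ consist of $S_0$ and the non-zero
roots of $\varphi(\mu,\ldots,\mu)$, and set $l=s^2(\deg\varphi+1)$.

We claim that $\varphi$ is non-zero at some $s$ of the $\la_i$, with distinct
indices. If $s$ of the $\la_i$ are equal, this holds by the choice of $S_2$.
Otherwise the $\la_i$ take at least $s(\deg\varphi+1)$ distinct values. We can
then form $s$ disjoint sets of $\deg\varphi+1$ values each, and $\varphi$ does
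not vanish identically on their product. This proves the claim.

So the sum of $u$ and suitable $s$ of the summands $P_j(\la_i)$ is a value of
$w$. Each of the remaining summands is a value by Lemma~\ref{lem:jordan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
There are finitely many unipotent classes in the groups $\Sp_a$ with $a<2n_0$.
For a representative $u$ of each, take $j_0$ and $S_1$ from
Lemma~\ref{lem:onelarge}, and for each $j<j_0$ take $l$ and $S_2$ from
Lemma~\ref{lem:manysmall}. Let $S$ be the union of $S_0$ and all of these sets.

Let $g\in\Sp_n$ have no eigenvalue in $S$. Write $g$ as an orthogonal sum of a
unipotent element $u\in\Sp_a$ and of elements $P_j(\la)$ with $\la\ne1$. Each
$P_j(\la)$ is a value of $w$ by Lemma~\ref{lem:jordan}. If $a\ge2n_0$, then $u$
is a value by Theorem~\ref{thm:unip}, and we are done. So let $a<2n_0$. If $n$
exceeds a bound depending only on $w$, then $g$ has a summand $P_j(\la)$ with
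$j\ge j_0$, or for some $j<j_0$ it has at least $l$ summands of the form
$P_j(\la)$. By Lemma~\ref{lem:onelarge} or Lemma~\ref{lem:manysmall}, the sum of
$u$ and these summands is a value of $w$. Hence so is $g$.
\end{proof}

We close with the examples mentioned in the introduction.

\begin{exmp}   \label{exmp:power}
In characteristic $p>0$, a regular unipotent element of $\SL_n$, $n\ge2$, is not
a $p$-th power. So some characteristics have to be excluded in
Theorem~\ref{thm:unip}.

Next let $v\in\SL_2(\CC)$ be a transvection and let $g=(-v)\perp1\in\Sp_n(\CC)$.
A square root of $g$ would stabilize both summands, and $-v$ is not a square in
$\SL_2(\CC)$. So for the word $x^2$ the set $S$ in Theorem~\ref{thm:sp} must
contain $-1$.
\end{exmp}

\end{document}
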